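# The exact stability function for the Bellman problem of the dyadic maximal and Hardy operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikolidakis proved that extremal sequences for the Bellman function of the dyadic maximal operator $M$, and for the associated Hardy problem, are approximate eigenfunctions for a specific eigenvalue $c$. We prove that for all $1<p<\infty$, with $q=\max(p,2)$,
$$\|M\phi-c\phi\|_p^q\le (c-1)\big(c^q\|\phi\|_p^q-\|M\phi\|_p^q\big).$$
The same holds for the Hardy operator, and the constant and the exponent are optimal at every nontrivial point of the Bellman domain. We then determine the largest possible eigenfunction error for every size of the deficit. It is the same for all trees and for the Hardy operator. Finally, we bound the distance to the extremal profile, with the optimal exponent and the optimal order of dependence on $c$.

## 1. Introduction

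### Setting

Fix $1<p<\infty$. Put $p'=p/(p-1)$, $q=\max(p,2)$ and
$$H(z)=pz^{p-1}-(p-1)z^p=(p-1)z^{p-1}(p'-z).$$
The function $H$ decreases strictly from $1$ to $-\infty$ on $[1,\infty)$. Norms without a subscript are $L^p$ norms.

Let $(X,\mu)$ be a non-atomic probability space with a tree $\mathcal T$. Thus $\mathcal T=\bigcup_m\mathcal T_m$, where $\mathcal T_0=\{X\}$, the partition $\mathcal T_{m+1}$ splits each cell of $\mathcal T_m$ into at least two cells of positive measure, and $\sup_{I\in\mathcal T_m}\mu(I)\to0$. We assume that $\mathcal T$ differentiates $L^1$, as the dyadic cubes of $[0,1]^n$ do (but see Remark 1). The maximal operator and the Hardy operator are
$$M\phi(x)=\sup_{x\in I\in\mathcal T}\frac1{\mu(I)}\int_I|\phi|\,d\mu,\qquad Ag(t)=\frac1t\int_0^tg .$$

By homogeneity we normalize the $L^p$ norm to be $1$. Fix the mean $f\in(0,1)$; the case $f=1$ contains only a constant function. Define $c\in(1,p')$ by $H(c)=f^p$, and let
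$$\mathcal F=\Big\{\phi\ge0:\ \int_X\phi\,d\mu=f,\ \|\phi\|=1\Big\},$$
$$\mathcal G=\Big\{g\ge0\text{ non-increasing on }(0,1]:\ \int_0^1g=f,\ \|g\|=1\Big\}.$$
Melas [M1] proved that $\sup_{\mathcal F}\|M\phi\|=c$. Also $\max_{\mathcal G}\|Ag\|=c$, attained at
$$g_0(t)=\frac fc\,t^{1/c-1},\qquad Ag_0=cg_0$$
(see [N1]). The *deficits* are $\Delta_\phi=c^p-\|M\phi\|^p$ and $\Delta_g=c^p-\|Ag\|^p$. A sequence is *extremal* if its deficits tend to $0$.

### Previous results

Nikolidakis [N1, N2] proved that $(\phi_n)$ is extremal if and only if $\|M\phi_n-c\phi_n\|\to0$. For continuous $g_n\in\mathcal G$, he proved in [N1] that extremality is equivalent to $\|Ag_n-cg_n\|\to0$, and also to $\|g_n-g_0\|\to0$. These results, like the extension in [N3], give no rate.

The best quantitative result I know for this problem is due to Melas [M2]. For $p\ge2$ and small deficit, he proved an estimate of the form $\|M\phi-c\phi\|^p\le C_p\Delta_\phi$.

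Stability relative to an operator norm, with no prescribed mean, was studied by Bañuelos and Osękowski [BO] for martingales and Fourier multipliers, and by Kamiński and Osękowski [KO] for maximal operators on weighted spaces. The exponents $1/2$ and $1/p$ are familiar from that line of work. Stability results for the unconstrained Hardy inequality, such as [BGS], measure the distance to virtual extremals and concern a different problem.

### New results

**Theorem 1 (sharp inequality).** *For all $\phi\in\mathcal F$ and $g\in\mathcal G$,*
$$\|M\phi-c\phi\|^q\le(c-1)\big(c^q-\|M\phi\|^q\big),\qquad \|Ag-cg\|^q\le(c-1)\big(c^q-\|Ag\|^q\big).$$
*For every $p$, every $f$ and every tree, each inequality admits an extremal sequence, with positive deficits, along which the ratio of its two sides tends to $1$.*

To state the exact result, define for $1\le z\le c$
$$d(z)=p'(c^{p-1}-z^{p-1}),\qquad e(z)=\frac{H(z)-H(c)}{p-1}+(c-z)^p,$$
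$$\sigma(z)=\frac{e'(z)}{d'(z)}=z-1+z^{2-p}(c-z)^{p-1},\qquad \Delta_1=d(1).$$

**Theorem 2 (exact stability function).** *The deficits of the members of $\mathcal G$ fill exactly the interval $[0,\Delta_1]$. For $\Delta$ in this interval, the maximum*
$$E(\Delta)=\max\{\|Ag-cg\|^p:\ g\in\mathcal G,\ \Delta_g=\Delta\}$$
*is attained by a piecewise power function with at most three pieces. The function $E$ is continuous and concave, with $E(0)=0$ and $E(\Delta_1)=e(1)$. Moreover:*

**(a)** *If $p=2$, then $E(\Delta)=(c-1)\Delta$.*

**(b)** *If $p>2$, let $z_*$ be the largest root in $[1,c]$ of*
$$e(z)+\sigma(z)\big(\Delta_1-d(z)\big)=e(1).\tag{1}$$
*Then $z_*<c$, we have $E(d(z))=e(z)$ for $z_*\le z\le c$, and $E$ is affine on $[d(z_*),\Delta_1]$. If $p\ge4$, then $z_*=1$.*

**(c)** *If $p<2$ and $0<\Delta<\Delta_1$, put $G=c^p-\Delta$ and $a=(c^{p-1}-\Delta/p')/G$. Then*
$$E(\Delta)=G\max\frac{(r_2-a)|1-cr_1|^p+(a-r_1)|1-cr_2|^p}{r_2-r_1},$$
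*where the maximum is over the one-parameter family of pairs $0\le r_1<a<r_2\le1$ with*
$$(r_2-a)r_1^p+(a-r_1)r_2^p=(r_2-r_1)/G .$$

**(d)** *For every $p$, every tree and every $\varepsilon>0$,*
$$\sup\{\|M\phi-c\phi\|^p:\ \phi\in\mathcal F,\ \Delta_\phi\le\varepsilon\}=\max_{0\le\Delta\le\min(\varepsilon,\Delta_1)}E(\Delta).$$

Write $\phi^*$ for the decreasing rearrangement of $\phi$.

**Theorem 3 (distance to the extremal profile).** *Let $\Gamma=(c-1)/(p'-c)^2$ and $C_p=2^q(p')^2$. For all $g\in\mathcal G$ and $\phi\in\mathcal F$,*
$$\|g-g_0\|^q\le C_p\,\Gamma\,\big(c^q-\|Ag\|^q\big),\qquad \|\phi^*-g_0\|^q\le C_p\,\Gamma\,\big(c^q-\|M\phi\|^q\big).$$
*Conversely, there is $\kappa_p>0$, depending only on $p$, with the following property. For every $f$ and every tree, the reverse inequalities hold with $\kappa_p$ in place of $C_p$ along suitable extremal sequences with positive deficits.*

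Theorems 1 and 3 contain the characterizations of extremal sequences in [N1], since the converse implications follow from the triangle inequality and the boundedness of $A$. Compared with [M2], Theorem 1 gives the best constant for each $f$ and covers $1<p<2$. To my knowledge, Theorems 2 and 3 are new for all $p\neq2$, and the case $p=2$ of Theorem 2(a) is an elementary identity. The constant in Theorem 3 is determined only up to a factor depending on $p$.

The method is to study the distribution of $\phi/M\phi$ under the measure $(M\phi)^p\,d\mu$. This turns the stability problem into a moment problem on $[0,1]$, which we solve.

### Facts used

We use Hardy's inequality $\|Ag\|\le p'\|g\|$ and three known facts.

* **(F1)** If $0\le\phi\in L^p$, then $p\int\phi(M\phi)^{p-1}-(p-1)\int(M\phi)^p\ge(\int\phi)^p$. See [N1, (3.4)].
* **(F2)** $\|M\phi\|\le\|A\phi^*\|$. See [N1, §2] or [NM, Theorem 1].
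* **(F3)** If $0<\lambda<1$, every $I\in\mathcal T$ contains pairwise disjoint cells of total measure $\lambda\mu(I)$. See [M1] or [N1, §2].

For the Hardy operator, (F1) is an identity. If $0\le g\in L^p(0,1)$ and $U=Ag$, then $(tU^p)'=pgU^{p-1}-(p-1)U^p$. Also $tU(t)^p\le\int_0^tg^p\to0$ as $t\to0$. Hence
$$p\int_0^1gU^{p-1}-(p-1)\int_0^1U^p=\Big(\int_0^1g\Big)^p.\tag{2}$$

## 2. The inequalities of Theorem 1

For $u\ge0$ let $D(u)=u^p-pu+p-1$. Taylor's formula gives
$$D(u)=p(p-1)(u-1)^2\int_0^1(1-s)(1-s+su)^{p-2}\,ds\ \ge 0.\tag{3}$$
Since $1-s+su\ge1-s$, it follows that
$$D(u)\ge(p-1)(u-1)^2\qquad(p\ge2).\tag{4}$$

**Proposition 4.** *Let $1<c\le p'$. Let $x,y\in L^p$ satisfy $0\le x\le y$, $y>0$, and*
$$p\int xy^{p-1}-(p-1)\int y^p\ge H(c)\int x^p.$$
*Then $\|y-cx\|^q\le(c-1)(c^q\|x\|^q-\|y\|^q)$. If $p\ge2$, then also*
$$\int y^{p-2}(y-cx)^2\le(c-1)\big(c^p\|x\|^p-\|y\|^p\big).\tag{5}$$

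*Proof.* Put $\mathcal D=\int y^pD(cx/y)$. The hypothesis and the identity $c^p-cH(c)=(p-1)(c-1)c^p$ give
$$0\le\mathcal D\le(p-1)(c-1)\big(c^p\|x\|^p-\|y\|^p\big).\tag{6}$$

Let $p\ge2$. Then (4) and (6) give (5). Since $0\le cx\le p'y\le2y$, we have $|y-cx|\le y$. So the left side of (5) is at least $\|y-cx\|^p$.

Now let $p<2$. We refine the standard proof of the 2-uniform convexity of $L^p$ (cf. [BCL]). Normalize $\|y\|=1$ and put $B=c^p\|x\|^p$. By (6), $B\ge1$. Set
$$v=cx-y,\qquad y_s=(1-s)y+scx,\qquad w(s)=\big(1+s(B-1)\big)^{2/p-1}.$$
Convexity gives $\int y_s^p\le1+s(B-1)$. By Hölder's inequality, for $0\le s<1$,
$$\|v\|^2\le\Big(\int y_s^{p-2}v^2\Big)\Big(\int y_s^p\Big)^{2/p-1}\le w(s)\int y_s^{p-2}v^2 .$$
Together with (3), this gives
$$\mathcal D\ge p(p-1)\|v\|^2\int_0^1\frac{1-s}{w(s)}\,ds.$$
Both $1-s$ and $1/w(s)$ are non-increasing. Chebyshev's integral inequality and the Cauchy–Schwarz inequality therefore give
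$$\int_0^1\frac{1-s}{w(s)}\,ds\ge\frac12\int_0^1\frac{ds}{w(s)}\ge\frac1{2\int_0^1w}.$$
Using (6), we conclude that
$$\|v\|^2\le(c-1)\,\frac2p\,(B-1)\int_0^1w=(c-1)(B^{2/p}-1).\qquad\square$$

By (F1) and (2), the proposition applies to $(\phi,M\phi)$ and to $(g,Ag)$. This proves both inequalities of Theorem 1.

## 3. Reduction to a moment problem

Let $(x,y)$ be $(\phi,M\phi)$ or $(g,Ag)$, where $\phi$ and $g$ are non-negative and nonzero and $g$ is non-increasing. Its *ratio measure* is the finite measure on $[0,1]$ given by
$$\nu(S)=\int_{\{x/y\in S\}}y^p .$$
Put $\ell(r)=pr-(p-1)$ and $\psi(r)=|1-cr|^p$. Then
$$\nu([0,1])=\|y\|^p,\qquad\int r^p\,d\nu=\|x\|^p,\qquad\int\psi\,d\nu=\|y-cx\|^p.$$
By (F1) and (2), $\int\ell\,d\nu\ge(\int x)^p$, with equality for the Hardy operator. The next lemma shows that finitely supported ratio measures obey no further restriction.

**Lemma 5.** *Let $\nu=\sum_{j=1}^nm_j\delta_{r_j}$, where $m_j>0$ and $0\le r_1<\dots<r_n\le1$. Suppose $\int\ell\,d\nu>0$. Then $\nu$ is the ratio measure of a non-negative, non-increasing, piecewise power function $g\in L^p(0,1)$ with $n$ pieces, and $(\int g)^p=\int\ell\,d\nu$.*

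*Proof.* Put $\ell_j=\ell(r_j)$, $w_j=\sum_{i\ge j}m_i\ell_i$ and $w_{n+1}=0$. We have $w_j>0$ for all $j\le n$. Indeed, if $\ell_j>0$, then all terms of $w_j$ are positive, and otherwise $w_j\ge w_1>0$. In particular $\ell_n>0$.

Define $1=t_1>t_2>\dots>t_{n+1}=0$ by
$$t_{j+1}=t_j\,(w_{j+1}/w_j)^{1/\ell_j}\ \text{ if }\ell_j\ne0,\qquad t_{j+1}=t_j\exp(-m_j/w_j)\ \text{ if }\ell_j=0.$$
On $(t_{j+1},t_j]$ set
$$U(t)=(w_j/t_j)^{1/p}(t/t_j)^{r_j-1},\qquad g(t)=r_jU(t).$$
On this interval $tU(t)^p=w_j(t/t_j)^{\ell_j}$. Hence $U$ is continuous on $(0,1]$ and $\int_{t_{j+1}}^{t_j}U^p=m_j$.

Since $r_j\le1$, the function $U$ is non-increasing. So is the step function $g/U$, and therefore so is $g$. Finally $(tU)'=g$, and $tU(t)\to0$ as $t\to0$ because $r_n>0$. Thus $U=Ag$, the ratio measure is $\nu$, and $\int g=U(1)=w_1^{1/p}$. $\square$

The next lemma transfers examples to any tree. The construction is that of [N1, NM].

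**Lemma 6.** *Let $0\le g\in L^p(0,1)$ be non-increasing. There are functions $\phi_\lambda\ge0$, $0<\lambda<1$, equimeasurable with $g$, such that as $\lambda\to1$*
$$\|M\phi_\lambda\|\to\|Ag\|,\qquad\|M\phi_\lambda-c\phi_\lambda\|\to\|Ag-cg\|.$$

*Proof.* Let $\mathcal S_0=\{X\}$. Using (F3), form $\mathcal S_{k+1}$ by choosing in each $I\in\mathcal S_k$ disjoint cells of total measure $\lambda\mu(I)$. Let $S_k$ be the union of the cells of $\mathcal S_k$.

Since $\mu$ is non-atomic, we can choose a measurable function $T$ that is uniformly distributed in $(\lambda^{k+1},\lambda^k]$ on each set $I\setminus S_{k+1}$, $I\in\mathcal S_k$. Then $T$ is defined almost everywhere, and on each $I\in\mathcal S_k$ it is uniformly distributed in $(0,\lambda^k]$.

Put $\phi_\lambda=g\circ T$. Its average over $I\in\mathcal S_k$ is $Ag(\lambda^k)$. On $I\setminus S_{k+1}$ we have
$$(Ag)\circ T\le\lambda^{-k-1}\int_0^{\lambda^k}g=\lambda^{-1}Ag(\lambda^k).$$
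Hence $M\phi_\lambda\ge\lambda(Ag)\circ T$ almost everywhere. Using $(b-a)^p\le b^p-a^p$ for $b\ge a\ge0$, and (F2), we get
$$\|M\phi_\lambda-\lambda(Ag)\circ T\|^p\le(1-\lambda^p)\|Ag\|^p\to0.$$
Both limits follow. $\square$

Let $\mathcal N_\Delta$ be the set of positive measures on $[0,1]$ such that
$$\nu([0,1])=c^p-\Delta,\qquad\int r^p\,d\nu=1,\qquad\int\ell\,d\nu=H(c).$$
The ratio measure of $g\in\mathcal G$ lies in $\mathcal N_{\Delta_g}$. By Lemma 5, each finitely supported $\nu\in\mathcal N_\Delta$ comes from some $g\in\mathcal G$ with $\Delta_g=\Delta$. For $\nu\in\mathcal N_\Delta$, direct computation gives
$$\int r\,d\nu=c^{p-1}-\Delta/p',\qquad\int D(cr)\,d\nu=(p-1)(c-1)\Delta.\tag{7}$$

## 4. Sharpness in Theorem 1

We use two families of measures. Note that $z^p\ell(1/z)=H(z)$.

For $1\le z\le c$ let
$$\nu_z=\frac{H(z)-H(c)}{p-1}\,\delta_0+z^p\delta_{1/z}.\tag{8}$$
Then $\int r^p\,d\nu_z=1$, $\int\ell\,d\nu_z=H(c)$ and $\int r\,d\nu_z=z^{p-1}$. So $\nu_z\in\mathcal N_{d(z)}$ by (7), and $\int\psi\,d\nu_z=e(z)$.

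For $0<\theta<1$ and $1\le z_2<c$, define $z_1>c$ by $(1-\theta)H(z_1)+\theta H(z_2)=H(c)$, and let
$$\nu=(1-\theta)z_1^p\,\delta_{1/z_1}+\theta z_2^p\,\delta_{1/z_2}.\tag{9}$$
By (7), $\nu\in\mathcal N_\Delta$, where
$$(p-1)(c-1)\Delta=(1-\theta)J(z_1)+\theta J(z_2),\qquad J(z)=c^p-z^p-pz^{p-1}(c-z).\tag{10}$$

**Case $p\ge2$.** Apply Lemma 5 to $\nu_z$ and let $z\uparrow c$. The resulting functions satisfy
$$\frac{\|Ag-cg\|^p}{\Delta_g}=\frac{e(z)}{d(z)}\to\sigma(c)=c-1.$$

**Case $p<2$.** Apply Lemma 5 to (9) with $\theta=\frac12$ and $z_2=c-\varepsilon$, and let $\varepsilon\downarrow0$. Since $H'(c)\ne0$, we have $z_1=c+\varepsilon+O(\varepsilon^2)$. Thus
$$\|Ag-cg\|^p=\tfrac12(z_1-c)^p+\tfrac12\varepsilon^p\sim\varepsilon^p.$$
By (10), $(c-1)\Delta_g\sim\frac p2c^{p-2}\varepsilon^2$. Also $c^2-\|Ag\|^2\sim\frac2pc^{2-p}\Delta_g$. Therefore
$$(c-1)\big(c^2-\|Ag\|^2\big)\sim\varepsilon^2\sim\|Ag-cg\|^2.\tag{11}$$

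This proves sharpness for $A$. Lemma 6 and a diagonal choice give sharpness for $M$ on every tree. Theorem 1 is proved. $\square$

## 5. Proof of Theorem 2

Let $\nu\in\mathcal N_\Delta$. The second identity in (7) shows that $\Delta\ge0$, with equality only for $\nu=\nu_c$. The first identity and $r\ge r^p$ show that $\Delta\le\Delta_1$. Equality here forces $\nu$ to be supported on $\{0,1\}$, so that $\nu=\nu_1$. By (8), every $\Delta\in[0,\Delta_1]$ occurs. With Lemma 5, this identifies the range of the deficits.

Define
$$\mathcal E(\Delta)=\max_{\nu\in\mathcal N_\Delta}\int\psi\,d\nu .$$
By weak-* compactness, the maximum exists and $\mathcal E$ is upper semicontinuous. Taking convex combinations of measures shows that $\mathcal E$ is concave. Hence it is continuous on $[0,\Delta_1]$. Its endpoint values are $0$ and $e(1)$.

We now compute $\mathcal E$ and find a maximizer with at most three atoms. Lemma 5 then gives $E=\mathcal E$. We use the classical duality for moment problems (see [KS]). For any function
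$$h(r)=\alpha+\beta r+\gamma r^p-\psi(r),$$
we have $h\in C^1[0,1]$, and for $r\ne0,1/c$,
$$h''(r)=p(p-1)r^{p-2}\big(\gamma-k(r)\big),\qquad k(r)=c^2\,|c-1/r|^{p-2}.\tag{12}$$

**Proof of (a).** Here $\psi(r)=D(cr)$. By (7), $\int\psi\,d\nu=(c-1)\Delta$ for every $\nu\in\mathcal N_\Delta$. In particular, the measures (8) are maximizers.

**Proof of (b).** For $z\in[1,c]$, let $P_z(r)=\alpha+\beta r+\gamma r^p$ be determined by requiring that $h_z=P_z-\psi$ satisfy
$$h_z(0)=h_z(1/z)=h_z'(1/z)=0.$$
This linear system has a unique solution, which is continuous in $z$.

By (7), $\int P_z\,d\nu$ takes the same value $L_z(\Delta)$ for all $\nu\in\mathcal N_\Delta$, and $L_z$ is affine. Integrating $h_z$ against $\nu_w$ gives
$$L_z(d(w))-e(w)=w^ph_z(1/w),\qquad1\le w\le c.$$
The right side and its derivative vanish at $w=z$. Consequently
$$L_z(\Delta)=e(z)+\sigma(z)\big(\Delta-d(z)\big),\qquad h_z(1)=L_z(\Delta_1)-e(1).$$
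So (1) is the equation $h_z(1)=0$, and $z=1$ is a root.

For $z=c$ we have $P_c(r)=D(cr)/(p-1)$. By (4) and $0<c-1<1$,
$$h_c(1)\ge(c-1)^2-(c-1)^p>0.$$
Hence $z_*<c$, and $h_z(1)\ge0$ for all $z\in[z_*,c]$.

*Claim: if $z>1$ and $h_z(1)\ge0$, then $h_z\ge0$ on $[0,1]$.*

The function $k$ decreases strictly on $(0,1/c]$ and increases strictly on $[1/c,1]$. By (12), there are $0\le s_1\le s_2\le1$ such that $h_z$ is strictly concave on $[0,s_1]$ and on $[s_2,1]$, and strictly convex on $[s_1,s_2]$. Some of these intervals may be degenerate.

Both $h_z$ and $h_z'$ vanish at the interior point $1/z$. If $1/z\le s_1$, strict concavity would give $h_z(0)<0$. If $1/z\ge s_2$, it would give $h_z(1)<0$. Both are false, so $s_1<1/z<s_2$. Convexity now gives $h_z\ge0$ on $[s_1,s_2]$. On each of the other two intervals, $h_z$ is concave with non-negative endpoint values. This proves the claim.

For $z\in[z_*,c]$ with $z>1$, the claim gives $\mathcal E\le L_z$. Hence $\mathcal E(d(z))=e(z)$, attained by $\nu_z$. We already know this for $z=1$.

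If $z_*>1$, the bound $\mathcal E\le L_{z_*}$ is attained both by $\nu_{z_*}$ and by $\nu_1$. It is therefore attained by their convex combinations, which are supported on $\{0,1/z_*,1\}$. Thus $\mathcal E=L_{z_*}$ on $[d(z_*),\Delta_1]$.

Finally let $p\ge4$, and put $u=c/z-1$. Then $0\le u\le1/(p-1)\le1/3$, so
$$\sigma'(z)=1-(p-2)u^{p-1}-(p-1)u^{p-2}\ge1-u^{p-2}-u^{p-3}>0.$$
The left side of (1) has derivative $\sigma'(z)(\Delta_1-d(z))$, which is positive for $z>1$. Hence $z_*=1$.

**Proof of (c).** The convex hull of the curve $\{(r,r^p):0\le r\le1\}$ is
$$Q=\{(u,v):\ 0\le u\le1,\ u^p\le v\le u\}.$$
For $(u,v)\in Q$, let $\Phi(u,v)$ be the maximum of $\int\psi\,d\rho$ over probability measures $\rho$ on $[0,1]$ with $\int r\,d\rho=u$ and $\int r^p\,d\rho=v$. Then $\Phi$ is concave and $\mathcal E(\Delta)=G\,\Phi(a,1/G)$.

The point $(a,1/G)$ is interior to $Q$. Indeed, $1/G<a$ because $\Delta<\Delta_1$. Also $a^p<1/G$, by the strict Jensen inequality for the two-atom measure $\nu_z/G$ with $d(z)=\Delta$.

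So $\Phi$ has an affine majorant $\alpha+\beta u+\gamma v$ that touches it at $(a,1/G)$. Testing with point masses shows that $h(r)=\alpha+\beta r+\gamma r^p-\psi(r)$ is non-negative on $[0,1]$. A maximizing $\rho$ satisfies $\int h\,d\rho=0$, so it is supported on the zeros of $h$.

Since $p<2$, the function $k$ increases strictly to $+\infty$ on $(0,1/c)$ and decreases strictly from $+\infty$ on $(1/c,1]$. By (12), there are $0\le s_1<s_2\le1$ such that $h$ is strictly convex on $[0,s_1]$ and on $[s_2,1]$, and strictly concave on $[s_1,s_2]$. Being non-negative, $h$ has at most one zero in each outer interval and none in $(s_1,s_2)$.

Thus $\rho$ has at most two atoms. It has exactly two because $a^p<1/G$. Call them $r_1<a<r_2$. Their weights are $(r_2-a)/(r_2-r_1)$ and $(a-r_1)/(r_2-r_1)$, which gives the stated formula. By strict convexity of $r^p$, each $r_1$ admits at most one $r_2$.

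**Proof of (d).** We first note that
$$\psi(r)\le1-r^p+(c-1)^pr^p\qquad(0\le r\le1).\tag{13}$$
If $cr\le1$, this follows from $\psi(r)\le1-cr\le1-r^p$. If $cr\ge1$, it follows from $cr-1\le(c-1)r$.

Let $\phi\in\mathcal F$ have ratio measure $\nu$ and deficit $\Delta$, and put $G=c^p-\Delta\ge1$. The measure $\tilde\nu=(G-1)\delta_0+\delta_1$ has the same mass and the same $p$-th moment as $\nu$. By (13),
$$\int\psi\,d\nu\le\int\psi\,d\tilde\nu=c^p-\Delta-1+(c-1)^p.\tag{14}$$
If $\Delta\ge\Delta_1$, the right side is at most $c^p-\Delta_1-1+(c-1)^p=E(\Delta_1)$.

If $\Delta<\Delta_1$, then (F1) gives
$$\int r\,d\nu\ge c^{p-1}-\Delta/p'>1=\int r\,d\tilde\nu.$$
So some convex combination of $\nu$ and $\tilde\nu$ lies in $\mathcal N_\Delta$. By (14), its $\psi$-integral is at least $\int\psi\,d\nu$.

In both cases,
$$\|M\phi-c\phi\|^p\le E\big(\min(\Delta_\phi,\Delta_1)\big).$$
This is the upper bound in (d).

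For the lower bound, take $0\le\Delta<\min(\varepsilon,\Delta_1)$ and apply Lemma 6 to a function attaining $E(\Delta)$. The resulting $\phi_\lambda\in\mathcal F$ eventually have deficit less than $\varepsilon$, and $\|M\phi_\lambda-c\phi_\lambda\|^p\to E(\Delta)$. The continuity of $E$ completes the proof. $\square$

## 6. Proof of Theorem 3

Put
$$K=\frac{p'}{p'-c}>1,\qquad R=R(g)=(c-1)\big(c^q-\|Ag\|^q\big).$$
The first inequality of the theorem reads $\|g-g_0\|^q\le2^qK^2R$.

### Upper bound

We use the following form of Hardy's inequality. Let $s>1$ and $b<1/s$. If $W$ is locally absolutely continuous on $(0,1]$ and $W(1)=0$, then
$$(1/s-b)\,\|W\|_s\le\|tW'+bW\|_s.\tag{15}$$
Indeed, integration by parts gives
$$-\int_\varepsilon^1(tW'+bW)\,|W|^{s-1}\operatorname{sgn}W=\frac\varepsilon s|W(\varepsilon)|^s+\Big(\frac1s-b\Big)\int_\varepsilon^1|W|^s.$$
Now apply Hölder's inequality and let $\varepsilon\to0$.

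Let $U=Ag$ and $U_0=cg_0=ft^{1/c-1}$. Choose
$$s=\min(p,2),\qquad m=p/s,\qquad W=U^m-U_0^m,\qquad b=m(1-1/c).$$
Then $W(1)=0$. Since $tU'=g-U$,
$$tW'+bW=\frac mc\,U^{m-1}(cg-U),\qquad\frac1s-b=\frac m{cK}.$$
So (15) gives $\|W\|_s\le K\|U^{m-1}(U-cg)\|_s$.

If $p\le2$, then $m=1$, and Theorem 1 gives $\|U-U_0\|^2\le K^2R$. If $p>2$, then $|U-U_0|^p\le W^2$, and (5) gives $\|U-U_0\|^p\le K^2R$. In both cases,
$$c\|g-g_0\|\le\|cg-U\|+\|U-U_0\|\le(1+K^{2/q})R^{1/q}\le2(K^2R)^{1/q}.$$
This proves the estimate for $g$. The estimate for $\phi$ follows by taking $g=\phi^*$ and using (F2).

### Lower bound

By Lemma 6 it suffices to treat $A$. We construct extremal sequences for which $\liminf\|g-g_0\|^q/R$ is at least $K^2$ times a positive constant depending only on $p$. All limits below are taken with $p$ and $c$ fixed.

**Case 1: $(p-1)(c-1)\le\frac34$.** Here $K\le4p$. Moreover,
$$\|Ag-cg\|=\|(A-c)(g-g_0)\|\le2p'\|g-g_0\|.$$
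The sequences of Section 4 therefore satisfy
$$\liminf\frac{\|g-g_0\|^q}{R}\ge(2p')^{-q}\ge(2p')^{-q}(4p)^{-2}K^2.$$

**Case 2: $(p-1)(c-1)>\frac34$.** Equivalently, $p'-c<\frac1{4(p-1)}$.

Let $g$ be the function that Lemma 5 associates with (9), and let $\tau=t_2$ be its break point. In our limits $z_1\to c$, so we may assume $\ell(1/z_1)>0$. Put $\eta=\ell(1/c)=H(c)/c^p$, so that $g_0^p=\eta t^{\eta-1}$. Then
$$\int_0^\tau g^p=\theta,\qquad\int_0^\tau g_0^p=\tau^\eta=\Big(\frac{\theta H(z_2)}{H(c)}\Big)^{\eta/\ell(1/z_1)}.\tag{16}$$
The triangle inequality on $(0,\tau)$ gives
$$\|g-g_0\|\ge\tau^{\eta/p}-\theta^{1/p}.\tag{17}$$

*Suppose $p\ge2$.* Fix $z_2=2c-p'$, which lies in $(1,c)$, and let $\theta\downarrow0$. Then $z_1=c+O(\theta)$. The exponent in (16) is $1+O(\theta)$, so $\tau^\eta\sim\theta H(z_2)/H(c)$. By Bernoulli's inequality,
$$\frac{H(z_2)}{H(c)}=2\Big(\frac{z_2}c\Big)^{p-1}\ge2\Big(1-\frac1{4(p-1)}\Big)^{p-1}\ge\frac32.$$
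By (10) and Taylor's formula, $R\le\frac p2c^{p-2}(p'-c)^2\theta+O(\theta^2)$. Now (17) yields
$$\liminf\frac{\|g-g_0\|^p}{R}\ge\frac{2\big((3/2)^{1/p}-1\big)^p}{p\,(p')^{p-2}\,(p'-c)^2}.$$

*Suppose $p<2$.* Take $\theta=\frac12$ and $z_2=c-\varepsilon$, and let $\varepsilon\downarrow0$. By (11), $R\sim\varepsilon^2$. With $\xi=p\varepsilon/(c^2\eta)$, we have
$$\frac{\eta}{\ell(1/z_1)}=1+\xi+O(\varepsilon^2),\qquad\log\frac{H(z_2)}{H(c)}=(p-1)(c-1)\xi+O(\varepsilon^2).$$
Hence (16) gives
$$\log\tau^\eta=-\log2+\big((p-1)(c-1)-\log2\big)\xi+O(\varepsilon^2).$$
We have $\frac34>\log2$ and $c^2\eta=c(p-1)(p'-c)\le p(p'-c)$. So (17) yields
$$\liminf\frac{\|g-g_0\|^2}{R}\ge\frac{2^{-2/p}\big(\frac34-\log2\big)^2}{p^2\,(p'-c)^2}.$$

This proves Theorem 3. $\square$

## 7. Remarks

**Remark 1 (dropping monotonicity and differentiation).** The hypothesis $x\le y$ in Proposition 4 was used only for $p>2$. In that range $D(u)\ge|u-1|^p$ for all $u\ge0$. For $u\le1$ this follows from (4), and for $u\ge1$ it follows from (3) and $1-s+su\ge s(u-1)$.

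Hence, by (6), the inequalities of Theorem 1 hold for every non-negative $g$ with the prescribed integrals, monotone or not, and for trees that do not differentiate $L^1$. The constant remains $c-1$ for $p\le2$ and becomes $(p-1)(c-1)$ for $p>2$.

**Remark 2 (continuous functions).** In [N1] the functions $g$ are assumed continuous. The continuous members of $\mathcal G$ are dense in $\mathcal G$, so our bounds cannot be improved in that class.

To see the density, approximate $g\in\mathcal G$ in $L^p$ by continuous non-increasing $g_n\ge0$ of mean $f$. Mixing $g_n$ with the constant $f<1$, with weight tending to $0$, we may assume $\|g_n\|\le1$. Take continuous non-increasing $k_n\ge0$ of mean $f$ with $\|k_n\|\to\infty$, and choose $s_n\in[0,1]$ so that $\|(1-s_n)g_n+s_nk_n\|=1$. Then
$$(1-s_n)^p\|g_n\|^p+\|s_nk_n\|^p\le1.$$
This forces $s_n\to0$, and then $\|s_nk_n\|\to0$. So $(1-s_n)g_n+s_nk_n\to g$.
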